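\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large $|k|$ expansion of the reflection coefficient]{Complete large $|k|$ expansion of the Davey-Stewartson II reflection coefficient for potentials with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
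We study the reflection coefficient of the Davey-Stewartson II equations for large values of the spectral parameter $k$, when the potential jumps across the boundary of a bounded open set. For the characteristic function of a smooth strictly convex domain, Klein, Sj\"ostrand and Stoilov found two terms with a remainder $\cO(|k|^{-3}\ln|k|)$. We prove a two term formula with remainder $\cO(|k|^{-3})$ for every Lipschitz boundary, and show that the exponent is optimal. For smooth boundaries, convex or not, we obtain an expansion to all orders in every direction of finite type. In general it contains all powers of $\ln|k|$ and infinitely many frequencies. For the characteristic function of a smooth strictly convex domain, the remainder of our two term formula is exactly of order $|k|^{-7/2}\ln|k|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The direct scattering transform of the integrable Davey-Stewartson (DS) II equation is defined through the Dirac system
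\begin{equation}\label{dirac}
\begin{cases}
\dbar\phi_1=\frac12\,q\,e_{-k}\,\phi_2,\\
\partial\phi_2=\frac{\sigma}{2}\,\bar q\,e_k\,\phi_1,
\end{cases}
\qquad e_k(z)=e^{kz-\overline{kz}},\quad \sigma=\pm1,
\end{equation}
with $\phi_1\to1$ and $\phi_2\to0$ as $|z|\to\infty$. Here $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, and $k\in\mathbb C$ is the spectral parameter. From these \emph{complex geometric optics} (CGO) solutions one forms the \emph{reflection coefficient} $R(k)$,
\begin{equation}\label{refl}
\overline R=\frac{2\sigma}{\pi}\int_{\mathbb C}e_k\,\bar q\,\phi_1\,L(dz),
\end{equation}
where $L(dz)$ is the Lebesgue measure.

Discontinuous potentials are of interest for dispersive shock waves and in electrical impedance tomography. For them $R$ decays slowly, and numerical computations have to be supplemented by asymptotic formulae. We consider
\begin{equation}\label{pot}
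q=q_+\ \text{in }\Omega,\qquad q=q_-\ \text{in }\mathbb C\setminus\overline\Omega,\qquad q_\pm\in C_0^\infty(\mathbb C),
\end{equation}
where $\Omega$ is a bounded open set with Lipschitz boundary. It need not be connected or simply connected. Thus (\ref{pot}) includes bodies with cavities, and all compactly supported potentials that are piecewise smooth with jumps along finitely many disjoint smooth closed curves.

\subsection{State of the art}
For $\sigma=1$ the scattering transform has been constructed for $q\in H^{1,1}$ by Perry \cite{Pe} and for $q\in L^2$ by Nachman, Regev and Tataru \cite{NRT}. Klein, Sj\"ostrand and Stoilov \cite{KSS1,KSS2} described the CGO solutions for large $|k|$ when $q=1_\Omega$ and $\bO$ is smooth and strictly convex, meaning that its curvature is positive. Under the same assumptions, and for $\sigma=1$, the main theorem of their paper \cite{KSS3} states that
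\begin{equation}\label{kss}
\begin{split}
\overline R={}&\frac2\pi\int_\Omega e_k\,L(dz)
+\frac1{4\pi i|k|^2}\Big(-\int_{\widetilde\Gamma}D_\Omega e^{iu}dw+\overline{\int_\Gamma D_\Omega e^{-iu}dw}\Big)\\
&+\cO(|k|^{-3}\ln|k|).
\end{split}
\end{equation}
Here $D_\Omega=\dbar^{-1}1_\Omega$ is the solid Cauchy transform of $1_\Omega$, and $iu$ is an (almost) holomorphic extension of $kw-\overline{kw}$ from $\bO$. The contours $\Gamma$ and $\widetilde\Gamma$ are steepest descent deformations of $\bO$ for $e^{-iu}$ and $e^{iu}$. The authors ask for the optimal error term in (\ref{kss}) and for an extension to domains with cavities.

For the unit disk, (\ref{kss}) confirms the two terms
\begin{equation}\label{diskold}
R\approx\frac{2}{\sqrt{\pi|k|^3}}\Big(\sin\vartheta-\frac5{16|k|}\cos\vartheta\Big),\qquad\vartheta=2|k|-\frac\pi4 .
\end{equation}
They had been conjectured in \cite[Section 6.3]{KSS1}, where the numerical error is displayed on the scale $|k|^{-7/2}$. The recent work \cite{KSZ} on the inverse problem starts from (\ref{diskold}). We know of no improvement of (\ref{kss}).

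Two features of our results have precedents elsewhere. Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann \cite{GLSSU} found that the Neumann series for CGO solutions of the Beltrami equation has multiple scattering singularities, located at alternating sums of points of an interface. Logarithms in higher order asymptotics are familiar from the work of Deift and Zhou \cite{DZ} on oscillatory Riemann-Hilbert problems, and Do \cite{Do} treated degenerate stationary points for such problems. We do not use the results of these three papers.

\subsection{Main results}
We write
\[
k=\lambda\theta,\quad\lambda=|k|=1/h,\quad\Phi(z)=2\Im(\theta z),\quad\text{so that }e_k=e^{i\lambda\Phi}.
\]
The boundary is oriented with $\Omega$ on its left, $s$ is the arc length and $\tau=dz/ds$. The jump $[u]$ of a function across $\bO$ is its boundary value from $\Omega$ minus that from the other side. Put $D=\dbar^{-1}|q|^2$ and
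\begin{equation}\label{M}
M(k)=\frac{2\sigma}\pi\int_{\mathbb C}e_k\,\bar q\,L(dz)+\frac1{4\pi i|k|^2}\int_{\bO}e_k\,[\bar q]\,\big(\overline D\,d\bar z-D\,dz\big).
\end{equation}
For $q=1_\Omega$ and $\sigma=1$, this is the explicit part of (\ref{kss}) with both contours replaced by $\bO$. Our first result needs neither convexity nor smoothness of the boundary.

\begin{theo}\label{thLip}
Let $q$ be as in (\ref{pot}), with $\bO$ Lipschitz, and let $\sigma=\pm1$. For large $|k|$ the CGO solutions exist and are unique, and
\[
\overline R=M(k)+\cO(|k|^{-3})
\]
uniformly in $\theta$.
\end{theo}

Now let $\bO$ be smooth. As in \cite{KSS3}, the critical points of $\Phi|_{\bO}$ are called \emph{poles}. We say that $\theta$ is \emph{of finite type} if at every pole some derivative of $\Phi$ with respect to $s$ is non-zero. There are then finitely many poles $w_1,\dots,w_K$. Let $m_j\ge2$ be the order of the first non-vanishing derivative at $w_j$. Let $m$ be the maximum and $m_*$ the least common multiple of the $m_j$. We call $\theta$ \emph{non-degenerate} if $m=2$, that is, if the curvature does not vanish at any pole.

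By Sard's theorem almost every direction is non-degenerate. All directions are non-degenerate if $\bO$ is strictly convex, and all are of finite type if $\bO$ is analytic.

Let $\epsilon_j=1$ if $w_j$ is a local minimum of $\Phi|_{\bO}$, $\epsilon_j=-1$ if it is a local maximum, and $\epsilon_j=0$ otherwise. Put
\begin{align}
\rho_j&=\frac{i\sigma}{\pi k}\,\overline{[q](w_j)\,\tau(w_j)}\;e_k(w_j)\int_{\mathbb R}\exp\Big(i\lambda\Phi^{(m_j)}(w_j)\frac{s^{m_j}}{m_j!}\Big)ds,\label{rho}\\
\eta_j&=\frac{\sigma\epsilon_j}{4\pi m_j}\,\big|[q](w_j)\big|^2.\label{eta}
\end{align}
Thus $\rho_j$ is the leading contribution of $w_j$ to the first term of (\ref{M}). Its modulus is a positive constant times $|[q](w_j)|\,\lambda^{-1-1/m_j}$. For $n\in\mathbb Z^K$ we write $|n|=\sum|n_j|$ and $n\cdot w=\sum n_jw_j$. The main theorem is the following.

\begin{theo}\label{thFull}
Let $q$ be as in (\ref{pot}), with $\bO$ smooth, and let $\theta$ be of finite type. Then, as $\lambda\to\infty$,
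\begin{equation}\label{full}
\overline R\sim\sum_{n,\alpha,l}c_{n,\alpha,l}(\theta)\,e_k(n\cdot w)\,\lambda^{-\alpha}(\ln\lambda)^l,
\end{equation}
where $n\in\mathbb Z^K$, $\alpha\in m_*^{-1}\mathbb Z$ and the integer $l\ge0$ satisfy
\[
\textstyle\sum_jn_j=1,\qquad\alpha\ge(1+1/m)|n|+2l .
\]
This means that for every $N$ the finitely many terms with $\alpha\le N$ give $\overline R$ up to $\cO(\lambda^{-N})$. The coefficients can be chosen with the following properties.

{\rm(a)} If $n$ is the $j$-th unit vector and $\alpha=1+1/m_j+2l$, the term $(n,\alpha,l)$ is
\begin{equation}\label{toplog}
\frac{\rho_j}{l!}\Big(\frac{i\eta_j\ln\lambda}{\lambda^2}\Big)^l .
\end{equation}

{\rm(b)} Near a non-degenerate direction the coefficients are smooth in $\theta$, the expansion is uniform, and only exponents $\alpha\in\frac12+\mathbb Z$ occur. If $|n|=2\nu+1$, the term $(n,\frac32|n|,0)$ is
\begin{equation}\label{harm}
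\Big(\frac\sigma{16}\Big)^\nu\sum\frac{\rho_{j_0}\,\bar\rho_{j_1}\,\rho_{j_2}\cdots\rho_{j_{2\nu}}}{(w_{j_0}-w_{j_1})(\bar w_{j_1}-\bar w_{j_2})\cdots(\bar w_{j_{2\nu-1}}-\bar w_{j_{2\nu}})}.
\end{equation}
The sum runs over the sequences $j_0,\dots,j_{2\nu}$ in which each $j$ occurs $|n_j|$ times, at even positions if $n_j>0$ and at odd positions if $n_j<0$.
\end{theo}

For the characteristic function of a smooth strictly convex domain, (\ref{toplog}) never vanishes and (\ref{harm}) consists of one non-zero term. So every power of $\ln\lambda$ and every admissible frequency really occurs, at the first order that the theorem allows.

The first logarithm determines the error of the two term formula.

\begin{theo}\label{thSharp}
Under the assumptions of Theorem \ref{thFull},
\[
\overline R=M(k)+\frac{i\ln\lambda}{\lambda^2}\sum_{j=1}^K\eta_j\rho_j+\cO(\lambda^{-3-1/m}).
\]
The estimate is uniform near every non-degenerate direction.
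\end{theo}

\begin{cor}\label{cor}
Let $q=1_\Omega$ and $\sigma=1$.

{\rm(a)} If $\bO$ is smooth and strictly convex, then $\overline R-M=\cO(|k|^{-7/2}\ln|k|)$. On no ray can $\cO$ be replaced by $o$.

{\rm(b)} For the same domains, the remainder in (\ref{kss}) is $\cO(|k|^{-3})$. On no ray can $\cO$ be replaced by $o$.

{\rm(c)} The exponent $3$ in Theorem \ref{thLip} cannot be increased, even within the class of convex domains with analytic boundary.
\end{cor}

Part (b) answers the question of \cite{KSS3} as it was posed. Part (a) shows that the term of order $|k|^{-3}$ is created by the deformation of the contours. For the disk, the error in (\ref{diskold}) is of order $|k|^{-7/2}\ln|k|$ and is not $\cO(|k|^{-7/2})$; see (\ref{disknew}).

Section \ref{secAB} contains the estimates for the Neumann series and the proof of Theorem \ref{thLip}. In Section \ref{secRed} we reduce $R$, to all orders, to iterated singular integrals on $\bO$. In Section \ref{secSP} we expand these integrals by means of differential equations in $\lambda$, prove the remaining results and treat the disk. Section \ref{secCon} lists what remains open.

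\section{Estimates for the Neumann series}\label{secAB}

In this section $\bO$ is Lipschitz. Fix an open disk $\Delta$ containing $\overline\Omega$ and $\supp q_\pm$, and let $\|\cdot\|$ be the norm of $L^2(\Delta)$. Let $\cB$ be the space of functions that agree, on each side of $\bO$, with a smooth function on $\mathbb C$. Let $\cB_0$ be the subspace of those with compact support in $\Delta$. Derivatives of piecewise smooth functions are taken away from $\bO$. We put
\[
\dbar^{-1}v(z)=\frac1\pi\int\frac{v(\zeta)}{z-\zeta}L(d\zeta),\qquad
\cC f(z)=\frac1{2\pi i}\int_{\bO}\frac{f(\zeta)}{\zeta-z}\,d\zeta .
\]
The complex conjugate of an operator $P$ is $\overline Pf=\overline{P\bar f}$, and $\partial^{-1}$ is the conjugate of $\dbar^{-1}$. The formulae of Stokes, Cauchy-Pompeiu and Fubini give
\begin{gather}
\int\partial u\,L(dz)=\frac i2\int_{\bO}[u]\,d\bar z,\qquad
\dbar^{-1}\dbar u=u-\cC[u],\label{stokes}\\
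\int v\,\cC f\,L(dz)=\frac1{2i}\int_{\bO}f\,\dbar^{-1}v\,dz.\label{fubini}
\end{gather}
In (\ref{stokes}), $u\in\cB_0$. The second identity also holds when $u\in\cB$ is holomorphic outside $\Delta$ and vanishes at infinity. In (\ref{fubini}), $v$ is bounded with compact support.

By the theorem of Coifman, McIntosh and Meyer \cite{CMM}, see also \cite{Ve}, the non-tangential maximal function of $\cC f$ from either side has $L^2(\bO)$ norm at most $C\|f\|_{L^2(\bO)}$. Let $d(z)$ be the distance from $z$ to $\bO$. Integrating along transversal segments in Lipschitz charts, we get for any fixed $t_0$
\begin{equation}\label{layer}
\int_{d<t}|\cC f|^2L(dz)\le Ct\,\|f\|^2_{L^2(\bO)},\qquad0<t\le t_0 .
\end{equation}
In particular $\cC:L^2(\bO)\to L^2(\Delta)$ is bounded.

\begin{lemma}\label{osc}
For $b\in\cB_0$ and $0<h\le1$,
\begin{align}
\Big|\int e_{\pm k}\,b\,u\,L(dz)\Big|&\le Ch\,\|u\|_{W^{1,1}(\Delta)},\label{osc1}\\
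\Big|\int e_{-k}\,b\;\cC f\;\overline\cC g\,L(dz)\Big|&\le Ch\,\|f\|_{L^2(\bO)}\|g\|_{L^2(\bO)}.\label{osc2}
\end{align}
\end{lemma}

\begin{proof}
For (\ref{osc1}), write $e_{\pm k}=\pm k^{-1}\partial e_{\pm k}$, integrate by parts, and use the trace theorem $W^{1,1}(\Delta)\to L^1(\bO)$.

For (\ref{osc2}), let $f$ and $g$ have norm one and put $U=b\,\cC f\,\overline\cC g$. By (\ref{layer}) and the interior estimates for holomorphic functions, the $L^2$ norms of $\nabla^j\cC f$ and $\nabla^j\overline\cC g$ on $\{t/2\le d\le2t\}$ are $\cO(t^{1/2-j})$. Hence
\[
\int_{d\le2h}|U|\,L(dz)\le Ch,\qquad\int_{t/2\le d\le2t}|\nabla^jU|\,L(dz)\le Ct^{1-j},\quad j\le2 .
\]
Take a smooth $\chi$ with $\chi=0$ for $d\le h/2$, $\chi=1$ for $d\ge2h$, and $\nabla^j\chi=\cO(h^{-j})$. The contribution of $(1-\chi)U$ to the integral is $\cO(h)$. After two integrations by parts, that of $\chi U$ is at most
\[
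h^2\int|\partial^2(\chi U)|\,L(dz)\le Ch^2\sum_{i\ge0}(2^ih)^{-1}\le Ch.\qedhere
\]
\end{proof}

Following \cite{KSS1,KSS3}, we write (\ref{dirac}) with its conditions at infinity as
\[
\phi_1=1+A\phi_2,\quad\phi_2=B\phi_1,\qquad A=\tfrac12\dbar^{-1}qe_{-k},\quad B=\sigma\overline A .
\]
It suffices to solve these equations in $L^2(\Delta)$. We use the antilinear operator $Tu=A\bar u$, for which $AB=\sigma T^2$, and we put
\[
R_\nu=\int e_k\,\bar q\;T^{2\nu}(1)\,L(dz).
\]
For smooth strictly convex $\Omega$ and $q=1_\Omega$, the bounds on $T^2$ and $R_\nu$ below are in \cite[Sections 2, 3]{KSS3}.

\begin{prop}\label{neumann}
On $L^2(\Delta)$ we have $T=\cO(1)$ and $T^2=\cO(h)$. For small $h$ the CGO solutions exist and are unique, and
\begin{equation}\label{series}
\overline R=\frac{2\sigma}\pi\sum_{\nu\ge0}\sigma^\nu R_\nu,\qquad|R_\nu|\le(Ch)^{\nu+1}.
\end{equation}
\end{prop}

\begin{proof}
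The operators $\dbar^{-1}$ and $\partial^{-1}$ are bounded from $L^2(\Delta)$ to $H^1(\Delta)$, and they are antisymmetric for the bilinear pairing. Thus $T=\cO(1)$. For $u,v\in L^2(\Delta)$, extended by zero,
\[
\int v\,T^2u\,L(dz)=-\frac14\int e_{-k}\,q\,(\dbar^{-1}v)\,\partial^{-1}(e_k\bar qu)\,L(dz).
\]
A product of two $H^1$ functions is in $W^{1,1}$, so by (\ref{osc1}) this is $\cO(h)\|u\|\|v\|$. Hence $\phi_1=\sum\sigma^\nu T^{2\nu}(1)$ for small $h$.

To estimate $R_\nu$, put
\[
v_1=\sum_{j=0}^2k^{-j-1}(-\partial)^j\bar q,\qquad v_2=-\sum_{j=0}^2\bar k^{-j-1}\dbar^j\bar q .
\]
Both $\partial(e_kv_1)$ and $\dbar(e_kv_2)$ equal $e_k\bar q+\cO(h^3)$. By (\ref{stokes}) we have in $L^2(\Delta)$
\begin{equation}\label{first}
\begin{split}
\partial^{-1}(e_k\bar q)&=e_kv_1-\overline\cC(e_k[v_1])+\cO(h^3),\\
\dbar^{-1}(e_k\bar q)&=e_kv_2-\cC(e_k[v_2])+\cO(h^3).
\end{split}
\end{equation}
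Both functions have norm $\cO(h)$, and the first one is $2\overline{T(1)}$. For $\nu\ge1$,
\begin{equation}\label{Rnu}
R_\nu=-\frac12\int qe_{-k}\;\dbar^{-1}(e_k\bar q)\;\overline{T^{2\nu-2}T(1)}\,L(dz),
\end{equation}
which gives the bound in (\ref{series}). For $\nu=0$ use (\ref{osc1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLip}]
The terms with $\nu\ge2$ in (\ref{series}) add up to $\cO(h^3)$, and $R_0$ gives the first term of $M$. Inserting (\ref{first}) in (\ref{Rnu}), we find
\begin{align*}
-4R_1=\int q\Big(&e_kv_1v_2-v_1\,\cC(e_k[v_2])-v_2\,\overline\cC(e_k[v_1])\\
&+e_{-k}\,\cC(e_k[v_2])\,\overline\cC(e_k[v_1])\Big)L(dz)+\cO(h^4).
\end{align*}
By Lemma \ref{osc}, the first and the last term in the bracket contribute $\cO(h^3)$. In the other two we use $v_1=\bar q/k+\cO(h^2)$, $v_2=-\bar q/\bar k+\cO(h^2)$, and (\ref{fubini}) together with its conjugate. This gives
\[
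-4R_1=\frac1{2i|k|^2}\int_{\bO}e_k[\bar q]\big(D\,dz-\overline D\,d\bar z\big)+\cO(h^3).
\]
So $\frac2\pi R_1$ is the second term of $M$ up to $\cO(h^3)$.
\end{proof}

\section{Reduction to the boundary}\label{secRed}

From now on $\bO$ is smooth. Nothing is assumed in this section about its curvature, and all estimates are uniform in $\theta$.

\subsection{Operators on the boundary}
We recall some classical facts, see \cite{Be,Mu}. The Cauchy integral maps $C^\infty(\bO)$ to $\cB$. Its boundary values are $\cS f\pm f/2$, where the principal value integral $\cS$ is bounded on $L^2(\bO)$ and satisfies $\cS^2=1/4$. If $X=\bar\tau\,\partial_s$ is the derivative with respect to $z$ along $\bO$, then $\partial\,\cC=\cC X$ and $X\cS=\cS X$.

It follows that $\dbar^{-1}b$, which is continuous, belongs to $\cB$ when $b\in\cB_0$. Indeed, apply (\ref{stokes}) to the function that equals, on each side, $\dbar^{-1}$ of a $C_0^\infty(\Delta)$ extension of $b$ from that side.

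Let $\cP$ be the set of operators $b+b'\cS+Q$, where $b,b'\in C^\infty(\bO)$ and $Q$ has a smooth kernel. The operators $\cS b-b\cS$ and $\cS+\overline\cS$ have smooth kernels. Hence $\cP$ is an algebra, stable under complex conjugation and under commutators with $X$ and $\overline X$.

For $p\ge0$ let $\cF_p$ be the space of finite sums of the $k$-dependent functions
\begin{equation}\label{word}
c(\theta)\,P_0\,e_{-k}\,P_1\,e_k\,P_2\,e_{-k}\cdots P_p(1).
\end{equation}
Here there are $p$ alternating exponentials, $c\in C^\infty(S^1)$, and the $P_i\in\cP$ are independent of $k$. These functions are smooth, and they are $\cO(1)$ in $L^2(\bO)$. Clearly
\[
\cP\cF_p\subset\cF_p,\qquad e_{-k}\overline{\cF_p}\subset\cF_{p+1}.
\]
Given $f\in\cF_p$, written as such a sum, define $f^\sharp\in\cF_p$ by replacing each $e_{-k}$ with $(\theta\tau)^2e_{-k}$ and each $e_k$ with $(\theta\tau)^{-2}e_k$. Since $\partial_s\Phi=2\Im(\theta\tau)$, the inserted factors equal $1$ at every pole.

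\begin{lemma}\label{inv}
If $f\in\cF_p$, then $(1+k^{-1}X)f^\sharp-f\in h\cF_p$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+k^{-1}X$. From $Xe_{-k}=(\bar k\bar\tau^2-k)e_{-k}$ we get the operator identities
\[
\Lambda\,e_{-k}=(\theta\tau)^{-2}e_{-k}\,\overline\Lambda,\qquad\overline\Lambda\,e_k=(\theta\tau)^2e_k\,\Lambda .
\]
Move $\Lambda$ through $f^\sharp$ from left to right. Each commutator with an element of $\cP$ produces a term in $h\cF_p$. Each passage through an exponential removes the inserted factor. At the right end, $\Lambda(1)=\overline\Lambda(1)=1$.
\end{proof}

For odd $p$, a \emph{chain of length $p$} is an integral
\begin{equation}\label{chain}
\int_{\bO}P_0\,e_k\,P_1\,e_{-k}\cdots e_k\,P_p(1)\,ds
\end{equation}
with $p$ alternating exponentials and with $P_i\in\cP$ independent of $k$. Let $\cJ_p$ be the space of linear combinations of these chains, with coefficients in $C^\infty(S^1)$. Its elements are $\cO(1)$.

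\subsection{Expansion of the reflection coefficient in chains}

\begin{prop}\label{reduction}
There are $J_{p,j}\in\cJ_p$ such that, for every $N$,
\begin{equation}\label{red}
\overline R=\sum_{\substack{p\ \mathrm{odd},\ j\ge0\\p+j<N}}h^{p+j}J_{p,j}+\cO(h^N).
\end{equation}
For $p=2\nu+1$, the term $h^pJ_{p,0}$ is obtained from
\begin{equation}\label{principal}
\frac{i\sigma}{\pi k}\Big(\frac\sigma{4\lambda^2}\Big)^\nu\int_{\bO}e_k[\bar q]\,\Big(\cS\,e_{-k}[q]\;\overline\cS\,e_k[\bar q]\Big)^\nu(1)\,d\bar z
\end{equation}
by attaching even powers of $\theta\tau$ to the exponentials, and by adding chains in which at least one of $P_1,\dots,P_{p-1}$ is a multiplication operator.
\end{prop}

\begin{proof}
Let $\cU_p$ be the space of finite sums of functions $bF$ with $b\in\cB$. Here $F=c(\theta)$ if $p=0$, and $F=\cC f$ with $f\in\cF_p$ if $p\ge1$. Elements of $\cU_p$ are $\cO(1)$ in $L^2(\Delta)$, and their jumps belong to $\cF_p$.

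We write $\cU_p[[h]]$ and $\cJ_p[[h]]$ for formal power series. The sign $\sim$ means that truncation at order $N$ leaves an error $\cO(h^N)$, measured in $L^2(\Delta)$ for functions. Since $T=\cO(1)$ and $h$ is real, $T$ can be applied to such relations term by term.

Put $F^\sharp=F$ if $p=0$, and $F^\sharp=\cC f^\sharp$ otherwise. Lemma \ref{inv} gives
\[
(1+k^{-1}\partial)(bF^\sharp)-bF\in h\,\cU_p,
\]
and this difference is supported in $\supp b$. By iteration, for each $u\in\cU_p$ there is $v\in\cU_p[[h]]$, with terms supported in $\supp q$, such that $\partial(k^{-1}e_kv)\sim e_k\bar qu$. If $u=F$, the leading term of $v$ is $\bar qF^\sharp$. By (\ref{stokes}),
\begin{gather}
Tu\sim\frac1{2\bar k}\Big(e_{-k}\bar v-\cC\big(e_{-k}[\bar v]\big)\Big),\label{stepA}\\
\int e_k\bar q\,u\,L(dz)\sim\frac i{2k}\int_{\bO}e_k[v]\,d\bar z.\label{endA}
\end{gather}
The two terms in (\ref{stepA}) lie in $h\,e_{-k}\overline{\cU_p[[h]]}$ and $h\,\cU_{p+1}[[h]]$. For even $p$, the right hand side of (\ref{endA}) lies in $h\cJ_{p+1}[[h]]$.

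Next we apply $T$ to $e_{-k}\overline{bF}$. Let $\beta=\frac12\dbar^{-1}(qb)\in\cB$. As $F$ is holomorphic away from $\bO$, (\ref{stokes}) gives
\begin{equation}\label{stepB}
T\big(e_{-k}\overline{bF}\big)=\tfrac12\dbar^{-1}(qbF)=\beta F-\cC(\beta[F])\in\cU_p .
\end{equation}
For odd $p$ and $F=\cC f$, (\ref{fubini}) gives
\begin{equation}\label{endB}
\int e_k\bar q\;e_{-k}\overline{bF}\,L(dz)=i\int_{\bO}\bar\beta\bar f\,d\bar z\in\cJ_p .
\end{equation}

Starting from $1\in\cU_0$, an induction with (\ref{stepA}) and (\ref{stepB}) shows that
\begin{equation}\label{iterates}
T^\mu(1)\sim\sum_{\substack{0\le p\le\mu\\\mu-p\text{ even}}}h^{(\mu+p)/2}u_{\mu,p}+\sum_{\substack{0\le p<\mu\\\mu-p\text{ odd}}}h^{(\mu+p+1)/2}e_{-k}\overline{u_{\mu,p}},
\end{equation}
with $u_{\mu,p}\in\cU_p[[h]]$. Take $\mu=2\nu$ and use (\ref{endA}) and (\ref{endB}). We obtain
\[
R_\nu\sim\sum_{p\text{ odd},\ p\le2\nu+1}h^{\nu+(p+1)/2}\,G_{\nu,p},\qquad G_{\nu,p}\in\cJ_p[[h]].
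\]
Here $\nu+(p+1)/2\ge p$, with equality only for $p=2\nu+1$. Together with (\ref{series}) this proves (\ref{red}).

It also shows that $J_{2\nu+1,0}$ comes only from the leading term of $u_{2\nu,2\nu}$. That term arises by keeping the second term of (\ref{stepA}) at every step. Let $\langle q\rangle$ be the mean of the two boundary values of $q$. Since $[\bar q\,\cC f]=([\bar q]\cS+\langle\bar q\rangle)f$, the leading term of $h^\mu u_{\mu,\mu}$ is $\cC f_\mu$, where
\[
f_1=-\frac1{2\bar k}e_{-k}[q],\qquad f_{\mu+1}=-\frac1{2\bar k}e_{-k}\big([q]\overline\cS+\langle q\rangle\big)\overline{f_\mu^\sharp}.
\]
By (\ref{endA}) and (\ref{series}), for $\nu\ge1$,
\[
h^{2\nu+1}J_{2\nu+1,0}=\frac{i\sigma^{\nu+1}}{\pi k}\int_{\bO}e_k\big([\bar q]\cS+\langle\bar q\rangle\big)f_{2\nu}^\sharp\,d\bar z .
\]
Dropping the signs $\sharp$ and the terms with $\langle q\rangle$ or $\langle\bar q\rangle$ leaves (\ref{principal}). For $\nu=0$, (\ref{endA}) gives (\ref{principal}) directly.
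\end{proof}

\section{Stationary phase for chains}\label{secSP}

\subsection{The model integrals}
In this subsection $m\ge1$ is any integer and $\varphi(x)=\pm x^m$. For $p\ge1$ and $x\in\mathbb R^p$ put
\[
\Psi(x)=\sum_{i=1}^p(-1)^{i-1}\varphi(x_i),\qquad y_i=x_{i+1}-x_i .
\]
Let each of $\kappa_1,\dots,\kappa_{p-1}$ be either the Dirac mass $\delta(y)$ or $\mathrm{p.v.}\,1/y$. For $a\in C_0^\infty(\mathbb R^p)$ and $\lambda\ge1$ we consider
\[
J[a]=\int_{\mathbb R^p}e^{i\lambda\Psi(x)}\,\kappa_1(y_1)\cdots\kappa_{p-1}(y_{p-1})\,a(x)\,dx .
\]
The product of the $\kappa_i$ is a tensor product in the coordinates $(x_1,y)$.

If $a$ is a product of functions of one variable, $J[a]$ is formed by composing multiplications and Hilbert transforms. A general $a$ is a rapidly convergent sum of such products, as one sees from its Fourier series in a large cube. The $L^2$ boundedness of the Hilbert transform therefore gives
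\begin{equation}\label{apriori}
J[a]=\cO(1).
\end{equation}

In (\ref{apriori}) and in all expansions below, the coefficients are linear in $a$. Coefficients and remainders are bounded by finitely many derivatives of $a$, for $a$ supported in a fixed compact set. By the same Fourier series argument, a tensor product of model integrals, applied to a joint smooth amplitude, has as its expansion the product of the expansions of the factors.

Put $\epsilon=\frac12(\sgn\varphi'(1)-\sgn\varphi'(-1))$.

\begin{prop}\label{model}
{\rm(i)} If $p=2r+1$, then
\[
J[a]\sim\sum_{j\ge1}\sum_{l=0}^rc_{j,l}[a]\,\lambda^{-j/m}(\ln\lambda)^l .
\]
All terms vanish if $m=1$. Only odd $j$ occur if $m=2$. No multiple of $m$ occurs as $j$ if $p=1$.

{\rm(ii)} If $p=2r$, then
\[
J[a]\sim c_0[a]+\sum_{j\ge1}\sum_{l=0}^{r-1}c_{j,l}[a]\,\lambda^{-j/m}(\ln\lambda)^l .
\]
Only $c_0$ occurs if $m=1$. Only even $j$ occur if $m=2$.

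{\rm(iii)} Let $p=2r+1$ and $m\ge2$. If some $\kappa_i$ is $\delta$, then $c_{1,r}[a]=0$. Otherwise
\[
c_{1,r}[a]=\frac{a(0)}{r!}\Big(\frac{4\pi i\epsilon}m\Big)^r\int_{\mathbb R}e^{i\varphi(x)}dx .
\]
\end{prop}

\begin{proof}
We use induction on $p$. The basic observation is that $y_i\kappa_i(y_i)$ equals $0$ or $1$. Thus $J[y_ib]$ is either zero or a tensor product of two model integrals of lengths $i$ and $p-i$, applied to $b$. We call a sum of such terms \emph{broken}. If $a$ vanishes on the diagonal $y=0$, then $a=\sum y_ib_i$ by Taylor's formula, so $J[a]$ is broken.

\emph{Even length.} Let $p=2r$. Then $\Psi=\sum_{i\text{ odd}}y_i\psi_i$ with polynomials $\psi_i$. Hence $\partial_\lambda J[a]=iJ[\Psi a]$ is broken into pieces of odd lengths $2r_1+1$ and $2r_2+1$, with $r_1+r_2=r-1$. By induction it has an expansion in $\lambda^{-j/m}(\ln\lambda)^l$ with $j\ge2$ and $l\le r-1$. Only even $j$ occur if $m=2$, and there are no terms if $m=1$.

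The terms with $j\le m$ have unbounded primitives with distinct rates of growth. By (\ref{apriori}) they must vanish. Integration of the other terms does not raise the power of the logarithm, and (ii) follows.

\emph{Odd length.} Let $p=2r+1$. A broken term now has one piece of length $2r_1+1$ and one of length $2r_2\ge2$, with $r_1+r_2=r$. By induction it has an expansion as in (i), with $l\le r_1+r_2-1=r-1$. For $p=1$ there are no broken terms.

The vector field $V=\sum\partial_{x_i}$ annihilates every $y_i$, and $V\Psi=\varphi'(x_1)$ on the diagonal. Integration by parts gives
\begin{equation}\label{ibp}
J[(V\Psi)b]=\frac i\lambda J[Vb].
\end{equation}
Choose $\chi_0,\chi_1\in C_0^\infty(\mathbb R)$ as follows. We require $\chi_0=1$ on $[-1,1]$. The function $\chi_1$ is even, equal to $1$ near $0$, and supported in $[-1,1]$. Its support is so small that $V\Psi\ne0$ on the support of $\chi_0'(x_1)\prod\chi_1(y_i)$. Put
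\[
a_j=x_1^j\,\chi_0(x_1)\prod_i\chi_1(y_i),\qquad0\le j\le m-2 .
\]
On the diagonal, subtract from $a$ the combination $\sum\gamma_ja_j$ that has the same Taylor polynomial of degree $m-2$ at $0$, and divide the difference by $\varphi'$. We obtain $a=\sum\gamma_ja_j+(V\Psi)b+a'$, where $b\in C_0^\infty$, $a'$ vanishes on the diagonal, and $\gamma_0=a(0)$. Thus
\begin{equation}\label{division}
J[a]=\sum_{j=0}^{m-2}\gamma_jJ[a_j]+\frac i\lambda J[Vb]+\text{broken terms}.
\end{equation}
We can iterate (\ref{division}) and estimate the last remainder by (\ref{apriori}). So it suffices to expand the $J[a_j]$. If $m=1$ there are none, and $J[a]=\cO(\lambda^{-\infty})$.

Let $\mathcal E=x_1\partial_{x_1}+\sum y_i\partial_{y_i}$ be the Euler field in the coordinates $(x_1,y)$. We have $\mathcal E\Psi=m\Psi$, and the product of the $\kappa_i$ is homogeneous of degree $1-p$. Integration by parts gives $m\lambda\partial_\lambda J[a]=-J[(1+\mathcal E)a]$. In $(\mathcal E-j)a_j$, the term containing $\chi_0'$ contributes $\cO(\lambda^{-\infty})$, by repeated use of (\ref{ibp}). Hence
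\begin{equation}\label{ode}
(m\lambda\partial_\lambda+j+1)J[a_j]=-\sum_{i=1}^{p-1}J[y_i\partial_{y_i}a_j]+\cO(\lambda^{-\infty}).
\end{equation}
The sum on the right is broken. We solve (\ref{ode}) term by term. The homogeneous equation has the solution $\lambda^{-(j+1)/m}$. The degree in $\ln\lambda$ rises only at this power of $\lambda$, and there it rises by one. This proves (i), including the assertions for $m=2$ and for $p=1$.

\emph{The leading logarithm.} By what precedes, $c_{1,r}[a]=a(0)\,c_{1,r}[a_0]$. For $r=0$, (iii) is the classical leading term of stationary phase.

For $r\ge1$ we first need the constant $c_0$ for length two. Let $b(x,x)$ vanish near $x=0$. Then, as $\lambda\to\infty$,
\begin{equation}\label{pair}
\mathrm{p.v.}\!\iint\frac{e^{\pm i\lambda(\varphi(x')-\varphi(x))}}{x'-x}\,b(x,x')\,dx\,dx'\longrightarrow\pm i\pi\int\sgn\varphi'(x)\,b(x,x)\,dx .
\end{equation}
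Indeed, an amplitude vanishing on the diagonal gives two pieces of length one, and these tend to $0$. So we may localize near a point of the diagonal where $\varphi$ is a coordinate, and there (\ref{pair}) is Dirichlet's integral. With $\delta$ as kernel, the limit is $\int b(x,x)\,dx$.

We now compare the coefficients of $\lambda^{-1/m}(\ln\lambda)^{r-1}$ in (\ref{ode}) for $j=0$. On the left the coefficient is $mr\,c_{1,r}[a_0]$. On the right, the piece of even length can contribute only through its constant $c_0$. The piece of odd length must then have length $2r-1$, so that $i=2$ or $i=p-2$. By induction, this piece contributes through the value of the amplitude when all its own variables are $0$.

For $i=p-2$ the remaining amplitude is $\chi_1'(x_{p-1})\chi_1(x_p-x_{p-1})$, and (\ref{pair}) applies with the upper sign. For $i=2$ it is $\chi_0(x_1)\chi_1(x_2-x_1)\chi_1'(-x_2)$, and (\ref{pair}) applies with the lower sign. Since $\chi_1'$ is odd, both give
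\[
i\pi\int\sgn\varphi'(x)\,\chi_1'(x)\,dx=-2\pi i\epsilon .
\]
Thus, when no $\kappa_i$ is $\delta$, the constant in (iii) is multiplied by $4\pi i\epsilon/(mr)$ on passing from $r-1$ to $r$, as claimed.

Suppose finally that some $\kappa_i$ is $\delta$. Then both terms vanish. If $\delta$ sits at the broken link, this follows from $y\delta(y)=0$. If it sits in the piece of length two, it follows from $\int\chi_1'=0$. If it sits in the other piece, it follows by induction.
\end{proof}

\subsection{Application to the reflection coefficient}

\begin{proof}[Proof of Theorem \ref{thFull}]
A chain (\ref{chain}) is an integral over $(\bO)^p$. Its integrand is the product of $e_k(z_1-z_2+\dots+z_p)$, a smooth function, and the kernels of $P_1,\dots,P_{p-1}$. These kernels are smooth away from the diagonal. In an oriented local coordinate they have the form
\[
b(x)\,\delta(x'-x)+b'(x,x')\,\mathrm{p.v.}\frac1{x'-x}
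\]
with smooth $b$ and $b'$. For $\cS$ and $\overline\cS$ we have $b=0$, and $b'(x,x)$ equals $1/(2\pi i)$ and $-1/(2\pi i)$ respectively.

Cover $\bO$ by finitely many arcs with oriented coordinates $x$. We take one arc around each pole, on which $\Phi=\Phi(w_j)\pm x^{m_j}$, and further arcs on which $\Phi=\text{const}\pm x$. Insert a partition of unity in each variable. It is chosen so fine that any $p$ supports, each meeting the next, lie in one arc.

In each resulting term, cut the sequence $z_1,\dots,z_p$ wherever two consecutive supports are disjoint. The kernel is smooth at each cut. So the term is a finite sum of tensor products of model integrals, one for each \emph{block} between the cuts, applied to smooth compactly supported amplitudes. The constant parts of the phases cancel in a block of even length. A block of odd length is $\cO(\lambda^{-\infty})$ unless it is in the arc of a pole $w_j$, and in that case it carries a factor $e_k(\pm w_j)$.

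Suppose that there are $N_1$ blocks of odd length, at poles of orders $m^{(1)},\dots,m^{(N_1)}$, and $N_2$ blocks of even length. The total phase factor is $e_k(n\cdot w)$, with $\sum n_j=1$ and $|n|\le N_1$. By Proposition \ref{model}, the contribution to $h^{p+i}J_{p,i}$ has an expansion in $\lambda^{-\alpha}(\ln\lambda)^l$, where $\alpha\in m_*^{-1}\mathbb Z$ and
\begin{equation}\label{count}
\alpha\ge p+i+\sum_{t=1}^{N_1}\frac1{m^{(t)}},\qquad p\ge N_1+2N_2+2l .
\end{equation}
In particular $\alpha\ge(1+1/m)|n|+2l$. With (\ref{red}), this proves (\ref{full}).

(a) If $n$ is the $j$-th unit vector, some odd block is at $w_j$. By (\ref{count}), $\alpha=1+1/m_j+2l$ then forces $N_1=1$, $N_2=0$, $i=0$ and $p=2l+1$. So we apply Proposition \ref{model}(iii) to $J_{p,0}$. The additional chains in Proposition \ref{reduction} contain a $\delta$ and do not contribute. The even powers of $\theta\tau$ equal $1$ at $w_j$. Hence we may compute with (\ref{principal}). Its amplitude at $(w_j,\dots,w_j)$ is
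\[
\frac{i\sigma}{\pi k}\,[\bar q]\,\bar\tau\,\frac{ds}{dx}\,\Big(\frac{\sigma|[q]|^2}{16\pi^2\lambda^2}\Big)^l,
\]
evaluated at $w_j$. Moreover $\frac{ds}{dx}\lambda^{-1/m_j}\int e^{i\varphi}dx$ is the integral in (\ref{rho}). This gives (\ref{toplog}).

(b) Near a non-degenerate direction, the poles and the coordinates depend smoothly on $\theta$, and we can keep one partition of unity. The model integrals do not depend on $\theta$, and their amplitudes depend smoothly on it. This gives smoothness and uniformity. Proposition \ref{model} gives $\alpha\in N_1/2+\mathbb Z$, and $N_1$ is odd because $p$ is.

If $\alpha=\frac32|n|$, then (\ref{count}) forces $p=N_1=|n|$ and $i=0$. All blocks then have length one, and no pole occurs with both signs. In particular consecutive variables are at different poles. The term is therefore given by the leading order of stationary phase in each variable of (\ref{principal}). The first variable gives $\rho_{j_0}$. Each following pair of variables, at poles $w_b$ and $w_c$ and preceded by $w_a$, gives
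\[
\frac\sigma{4\lambda^2}\cdot\frac1{4\pi^2}\cdot\frac{\pi^2\lambda^2\,\bar\rho_b\,\rho_c}{(w_b-w_a)(\bar w_c-\bar w_b)}.
\]
This is (\ref{harm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSharp}]
By (\ref{endA}) with $u=1$, we have $M\sim h\cJ_1[[h]]$, in the sense that $M$ has an expansion of this form. Hence (\ref{red}) gives
\[
\overline R-M=G+h^3J_{3,0}+\cO(h^4),\qquad G\in h\cJ_1+h^2\cJ_1+h^3\cJ_1 .
\]
Theorem \ref{thLip} shows that $G=\cO(h^3)$.

By Proposition \ref{model} with $p=1$, we have $G\sim\sum G_\alpha\lambda^{-\alpha}$. Here each $G_\alpha$ is a linear combination of the functions $e^{i\lambda\Phi(w_j)}$, and each $\alpha$ is a non-integer element of some $m_j^{-1}\mathbb Z$. A trigonometric polynomial that tends to zero at infinity vanishes identically. So $G_\alpha=0$ for all $\alpha<3$, and $G=\cO(\lambda^{-3-1/m})$.

In $h^3J_{3,0}$, logarithms come only from a single block of length three at a pole. The leading ones are given by (\ref{toplog}) with $l=1$. By (\ref{count}) and Proposition \ref{model}, all other terms are $\cO(\lambda^{-3-1/m})$. All these expansions are uniform near a non-degenerate direction.
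\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) There are two poles: the minimum point $w_1$ and the maximum point $w_2$ of $\Phi$. On a fixed ray,
\[
\eta_1\rho_1+\eta_2\rho_2=\lambda^{-3/2}\big(c_1e^{i\lambda\Phi(w_1)}+c_2e^{i\lambda\Phi(w_2)}\big),
\]
with $c_1c_2\ne0$ and $\Phi(w_1)\ne\Phi(w_2)$. The claim follows from Theorem \ref{thSharp}. The upper bound is uniform by compactness of $S^1$.

(c) Take $\Omega=\{x^m+y^m<1\}$ with $m$ even, and $k>0$. The poles $\pm i$ have order $m$. As in (a), $\overline R-M$ is not $o(\lambda^{-3-1/m}\ln\lambda)$. Since $m$ is arbitrarily large, (c) follows.

(b) We recall the properties of the contours from \cite[Section 2]{KSS2}. They cross $\bO$ at the poles, in the directions of steepest descent. Along $\Gamma$ we have $|e^{-iu}|\le e^{-\lambda\,\mathrm{dist}(w,\{w_1,w_2\})^2/C}$, and between $\Gamma$ and $\bO$ we have $|e^{-iu}|\le e^{-\lambda d(w)^2/C}$. The same holds for $\widetilde\Gamma$ and $e^{iu}$.

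Let $\widetilde D$ be an almost holomorphic extension of $D|_{\bO}$. By Stokes' formula, the explicit terms of (\ref{kss}) with $\widetilde D$ in place of $D=D_\Omega$ equal $M+\cO(\lambda^{-\infty})$. It remains to compute the contribution $Z(k)$ of $D-\widetilde D$ to the bracket in (\ref{kss}).

This function vanishes on $\bO$ and is smooth up to $\bO$ from both sides. On $\bO$ its $\dbar$ derivative is $1$ from inside and $0$ from outside. Write $w=w_1+\tau(w_1)\zeta$. Then $D-\widetilde D$ equals $\bar\tau(w_1)(\bar\zeta-\zeta)+\cO(|\zeta|^2)$ inside and $\cO(|\zeta|^2)$ outside, and
\[
u(w)=u(w_1)+\lambda\big(\Phi''(w_1)\zeta^2/2+\cO(|\zeta|^3)\big).
\]
The contour $\widetilde\Gamma$ enters $\Omega$ at $w_1$, tangent to the ray $\arg\zeta=\pi/4$. The contour $\Gamma$ leaves $\Omega$ there, tangent to the ray $\arg\zeta=3\pi/4$. By Laplace's method, $w_1$ contributes
\[
\frac{(1-i)\,e_k(w_1)}{\lambda\Phi''(w_1)}\qquad\text{and}\qquad-\frac{(1+i)\,e_{-k}(w_1)}{\lambda\Phi''(w_1)}
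\]
to the integrals over $\widetilde\Gamma$ and $\Gamma$ respectively, with errors $\cO(\lambda^{-3/2})$. The contribution of $w_2$ follows from $Z(-k)=-\overline{Z(k)}$. Altogether
\[
Z=\frac2\lambda\Big(\frac{(1+i)\,e_k(w_2)}{|\Phi''(w_2)|}-\frac{(1-i)\,e_k(w_1)}{\Phi''(w_1)}\Big)+\cO(\lambda^{-3/2}).
\]
By (a), the remainder in (\ref{kss}) is $-Z/(4\pi i\lambda^2)+\cO(\lambda^{-7/2}\ln\lambda)$. This proves (b).
\end{proof}

\subsection{Example: the unit disk}
Let $q$ be the characteristic function of the unit disk, and let $\sigma=1$. On the unit circle $D=\bar z$ and $\overline D\,d\bar z-D\,dz=-2i\,ds$. In terms of the Bessel functions $\mathrm J_0$ and $\mathrm J_1$,
\[
M=\frac{2\,\mathrm J_1(2\lambda)}\lambda-\frac{\mathrm J_0(2\lambda)}{\lambda^2}.
\]
With $\vartheta=2\lambda-\pi/4$, (\ref{rho}) and (\ref{eta}) give
\[
\rho_2=\bar\rho_1=\frac{e^{i\vartheta}}{i\sqrt{\pi\lambda^3}},\qquad\eta_1=-\eta_2=\frac1{8\pi}.
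\]
Theorem \ref{thSharp} and the standard expansions of $\mathrm J_0$ and $\mathrm J_1$ now yield
\begin{equation}\label{disknew}
R=\frac2{\sqrt{\pi|k|^3}}\Big(\sin\vartheta-\Big(\frac5{16|k|}+\frac{\ln|k|}{8\pi|k|^2}\Big)\cos\vartheta+\cO(|k|^{-2})\Big).
\end{equation}
The factor $\ln|k|/(8\pi)$ stays below $0.28$ for $|k|\le1000$, so the logarithm is hard to detect numerically. By (\ref{harm}), the first new frequency appears in the term $\sin(3\vartheta)/(32\pi^{3/2}|k|^{9/2})$.

\section{Conclusion}\label{secCon}

The two term formula (\ref{M}) holds with an error $\cO(|k|^{-3})$ for all potentials (\ref{pot}), including domains with cavities and corners. For smooth boundaries the reflection coefficient has a complete expansion in every direction of finite type. Its leading logarithms at a pole sum formally to $\rho_j\,|k|^{i\eta_j/|k|^2}$, which resembles the logarithmic phase shift in the long time asymptotics of one dimensional integrable equations.

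Some cases are described less completely. In directions of infinite type, and uniformly across degenerate directions, we have Theorem \ref{thLip} and the expansion in chains (\ref{red}), but no expansion in elementary functions. For boundaries with corners we have only Theorem \ref{thLip}. It would be interesting to find the higher terms in these cases, and to use (\ref{full}) in the inverse scattering problem studied in \cite{KSZ}.

\end{document}
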